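\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{define}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{esssup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\begin{document}
\title[A short proof for the stochastic MHD system]{Stochastic magnetohydrodynamics system:\\ a short proof of helicity growth and of non-uniqueness up to Lions' exponents}
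\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Yamazaki's theorems on the three-dimensional magnetohydrodynamics system with random forcing. First, in the ideal case with additive or linear multiplicative noise, there are probabilistically strong solutions whose energy, cross helicity and magnetic helicity all more than double. Second, with diffusion up to Lions' exponents and additive noise, every initial datum in $L^p$ has infinitely many global solutions. A single convex integration scheme yields all of these statements. It needs no geometric lemma, and its parameters are deterministic although it converges for almost every realization of the noise. Stopping times, moment bounds and gluing play no role in the iteration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from physics}
Magnetohydrodynamics (MHD) describes a conducting fluid together with the magnetic field that it carries. Without viscosity and resistivity, smooth flows conserve the total energy, the cross helicity and, as Woltjer \cite{W58} found, the magnetic helicity. Taylor \cite{T74} predicted that the last quantity is nearly conserved even in a turbulent plasma of high conductivity. In the opposite regime of strong diffusion, Lions \cite{L69} showed that finite-energy solutions of the Navier-Stokes equations with diffusion $(-\Delta)^m$ are unique once $m\geq\frac54$, and Wu \cite{W03} extended this to MHD.

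Turbulence is commonly modeled with a random force, so it is natural to ask how conservation and uniqueness fare for rough solutions of the forced system. Yamazaki \cite{Y24} proved that both fail. Our purpose is to prove his results by a much shorter argument, which rests on three observations.
\begin{enumerate}
\item In Els\"asser variables the nonlinearity is a product of two independent vectors. The error is then one unconstrained matrix, and each of its nine entries can be cancelled by factoring it into two signed square roots.
\item A step of the iteration loses only a fixed power of the size of the previous iterate. Frequencies that grow fast enough eventually beat any such loss, whatever the constants. Hence one deterministic sequence of frequencies serves almost every realization, on every time interval.
\item All perturbations vanish at integer times. The initial data, the growth of the helicities and non-uniqueness can therefore be read off from an identity.
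\end{enumerate}

\subsection{The MHD system and past results}
We work on $\T^3\triangleq\R^3/\Z^3$; another period only changes constants. A vector field is \emph{solenoidal} if it is divergence-free and mean-zero. We mark spaces of such fields by the subscript sol, and $\mathbb P$ is the orthogonal projection onto them. Our conventions are $(f\otimes g)_{ij}=f_ig_j$, $(\nabla f)_{ij}=\partial_jf_i$ and $(\divergence S)_i=\sum_j\partial_jS_{ij}$. The system for the pair $U=(u,b)$ is
\begin{equation}\label{mhd}
\begin{aligned}
&du+[\divergence(u\otimes u-b\otimes b)+\nabla\pi+\nu_1(-\Delta)^{m_1}u]\,dt=d\mathcal N_1, &&\nabla\cdot u=0,\\
&db+[\divergence(b\otimes u-u\otimes b)+\nu_2(-\Delta)^{m_2}b]\,dt=d\mathcal N_2, &&\nabla\cdot b=0.
\end{aligned}
\end{equation}
The second line is the curl of the equation for the magnetic potential in \cite{Y24}. The noise is \emph{additive} if $\mathcal N_k=G_kB_k$, where $B_1,B_2$ are independent cylindrical Wiener processes on Hilbert spaces $\mathscr U_k$ and $G_k:\mathscr U_k\to L^2_{\rm sol}$ is Hilbert-Schmidt, that is, $\Tr(G_kG_k^*)<\infty$. It is \emph{linear multiplicative} if $(d\mathcal N_1,d\mathcal N_2)=(u\,dB_1,b\,dB_2)$ with real Wiener processes $B_k$. The probability space $(\Omega,\mathcal F,\mathbf P)$ is fixed, and $\{\mathcal F_t\}$ is the augmented filtration generated by the noise and the initial data.

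\begin{define}
A \emph{solution} is a divergence-free $\{\mathcal F_t\}$-adapted process with paths in $C([0,\infty);L^1)\cap L^2_{\rm loc}([0,\infty);L^2)$ that almost surely satisfies \eqref{mhd}, integrated over any $[0,t]$ and tested against smooth divergence-free fields. Thus solutions are global, analytically weak and probabilistically strong.
\end{define}

The total energy, magnetic helicity and cross helicity are
\[
\mathcal E\triangleq\frac12\int_{\T^3}|u|^2+|b|^2\,dx,\qquad
\mathcal H_b\triangleq\int_{\T^3}\curl(-\Delta)^{-1}b\cdot b\,dx,\qquad
\mathcal H_u\triangleq\int_{\T^3}u\cdot b\,dx .
\]
For smooth ideal solutions with additive noise, their expectations grow linearly at the rates $\frac12\sum_k\Tr(G_kG_k^*)$, $C_{G_2}\triangleq\Tr(G_2^*\curl(-\Delta)^{-1}G_2)$ and $0$. With independent multiplicative noises, the first two expectations are multiplied by $e^t$ and the third is constant; see \cite[Section 1.2]{Y24}.

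Convex integration entered fluid mechanics through De Lellis and Sz\'ekelyhidi \cite{DS09}, and its intermittent form is due to Buckmaster and Vicol \cite{BV19}. Beekie, Buckmaster and Vicol \cite{BBV20} constructed ideal MHD flows that do not conserve $\mathcal H_b$. Li, Zeng and Zhang \cite{LZZ22} reached Lions' exponents by combining two-dimensional spatial concentration (see also \cite{CL21}) with the temporal intermittency of Cheskidov and Luo \cite{CL22}. More recently, Giardi and Sz\'ekelyhidi \cite{GS26} reached the Onsager exponent for ideal MHD, with solutions too regular to change $\mathcal H_b$. Del Nin, Faraco, Lindberg and Mengual \cite{DFLM26} gave a simple scheme for the induction equation alone.

In the stochastic setting, Hofmanov\'a, Zhu and Zhu \cite{HZZ24,HZZ21} run the iteration up to a stopping time and then glue solutions together. The works \cite{CDZ22,HZZ22} propagate moment bounds instead. For MHD, \cite{Y21} treated $m_k<1$. The ideal results of \cite{Y24} rest on the iteration of \cite{Y21}, while its diffusive result uses a second scheme modeled on \cite{HZZ21,LZZ22,LZ23}. The closest other work is that of Cao, Li and Zhang \cite{CLZ24}, who prove non-uniqueness for $L^2$ data and $H^4$ noise by means of moment bounds. Both \cite{Y24} and \cite{CLZ24} use two geometric lemmas and a separate analysis near $t=0$.

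\section{Statement of main results}
We begin with the ideal case. The next two theorems contain \cite[Theorems 2.1--2.2]{Y24}.

\begin{theorem}\label{T1}
Let $\nu_1=\nu_2=0$, and let the noise be additive with $G_k$ Hilbert-Schmidt into $H^{1-\delta}_{\rm sol}$ for some $\delta\in(0,1)$. Fix $T>0$, $\kappa\in(0,1)$ and a smooth deterministic solenoidal pair $U^{\rm in}$. There are $\zeta\in(0,1)$, a solution $U\in C([0,\infty);H^\zeta)$ with $U(0)=U^{\rm in}$, and an a.s.\ positive stopping time $\ft$ such that
\begin{equation}\label{stop}
\mathbf P(\ft\geq T)>\kappa,\qquad \esssup_{\omega}\sup_{0\leq t\leq\ft}\nrm{U(t)}_{H^\zeta}<\infty,
\end{equation}
and on $\{\ft\geq T\}$,
\begin{equation}\label{grow1}
\begin{gathered}
\mathcal E(T)>2\Big(\mathcal E(0)+\frac T2\sum_{k=1}^2\Tr(G_kG_k^*)\Big),\\
\mathcal H_b(T)>2(\mathcal H_b(0)+TC_{G_2}),\qquad \mathcal H_u(T)>2\mathcal H_u(0).
\end{gathered}
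\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $\nu_1=\nu_2=0$ and let the noise be linear multiplicative. Then the conclusion of Theorem \ref{T1} holds with \eqref{grow1} replaced by
\begin{equation}\label{grow2}
\mathcal E(T)>2e^T\mathcal E(0),\qquad \mathcal H_b(T)>2e^T\mathcal H_b(0),\qquad\mathcal H_u(T)>2\mathcal H_u(0).
\end{equation}
\end{theorem}

\begin{remark}
The datum is arbitrary, so all three initial values may be taken positive. The proofs show that the three values at time $T$ can be made to exceed any given number.
\end{remark}

We turn to the diffusive case.

\begin{theorem}\label{T3}
Let $\nu_1,\nu_2>0$, let the noise be additive, and suppose that
\begin{equation}\label{range}
\frac65<p<2,\qquad 1\leq m_1,m_2<\frac12+\frac1p .
\end{equation}
Let $U^{\rm in}\in L^p\times L^p$ be divergence-free, possibly random, and independent of $B_1,B_2$. Then there are $\zeta>0$ and infinitely many solutions with $U(0)=U^{\rm in}$ and
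\[
U\in C([0,\infty);L^p)\cap L^2_{\rm loc}([0,\infty);H^\zeta)\qquad\mathbf P\text{-a.s.}
\]
\end{theorem}

\begin{corollary}\label{C4}
In the setting of Theorem \ref{T3}, uniqueness in law fails for every initial law carried by divergence-free pairs in $L^p\times L^p$.
\end{corollary}

The range \eqref{range} includes $p\in(\frac65,\frac43)$ and $m_1,m_2\in[1,\frac54)$, which is the range of \cite[Theorem 2.3 and Corollary 2.4]{Y24}.

\begin{remark}
Most ingredients of the proof are borrowed.
\begin{itemize}
\item The shape of the building blocks and the mechanisms of their two temporal correctors come from \cite{LZZ22}, and go back to \cite{BV19,CL22,BBV20}. Blocks with disjoint time supports were used for MHD in \cite{CLZ24}.
\item Viewing the equation as a linear system with a pointwise constraint follows \cite{DS09}. Its Els\"asser form with a single matrix appears in \cite{FL18}.
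\item Cancelling an error one coordinate at a time by a product of two factors, and the cell estimate \eqref{cell}, follow Modena and Sz\'ekelyhidi \cite{MS18}.
\item One-sided mollification and placing the datum in the linear part come from \cite{HZZ24,HZZ21}.
\end{itemize}
Our contribution is to combine these through the three observations of the introduction. No result from the convex integration literature is assumed.
\end{remark}

Section \ref{S3} contains the whole construction and deduces Theorem \ref{T1}. Sections \ref{S4} and \ref{S5} deduce the other statements. The textbook facts that we use are listed in Appendix \ref{SA}.

\section{Proof of Theorem \ref{T1}}\label{S3}
A pair $U=(u,b)$ is determined by its Els\"asser components $U^\pm\triangleq u\pm b$. Set
\[
Q(U)\triangleq U^+\otimes U^-=(u\otimes u-b\otimes b)+(b\otimes u-u\otimes b).
\]
The two brackets are the symmetric and skew-symmetric parts of $Q(U)$. For a matrix field $S$ define the pair $\cD S\triangleq(\mathbb P\divergence S^{\rm sym},\mathbb P\divergence S^{\rm skew})$. Equivalently,
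\[
(\cD S)^+=\mathbb P\divergence S,\qquad(\cD S)^-=\mathbb P\divergence S^\top .
\]
Since $\divergence S^{\rm skew}$ is already solenoidal, $\cD Q(U)$ is the nonlinearity of \eqref{mhd} with the pressure eliminated. The operator
\[
\cR U\triangleq\nabla\Delta^{-1}U^++(\nabla\Delta^{-1}U^-)^\top
\]
has order $-1$ and satisfies $\cD\cR U=U$ for solenoidal $U$. Let $\Lambda U\triangleq(\nu_1(-\Delta)^{m_1}u,\nu_2(-\Delta)^{m_2}b)$. A pair of scalars $\Gamma=(\Gamma_1,\Gamma_2)$ acts by
\[
\Gamma U\triangleq(\Gamma_1u,\Gamma_2b),\qquad\Gamma S\triangleq\Gamma_1S^{\rm sym}+\Gamma_2S^{\rm skew},
\]
and this action commutes with $\cD$ and $\Lambda$. Writing $U=\Gamma V+Z$ for suitable processes $\Gamma$ and $Z$ will reduce each of our problems to
\begin{equation}\label{path}
(\partial_t+\Lambda)V+\Gamma^{-1}\cD Q(\Gamma V+Z)=0 .
\end{equation}

We treat two regimes together:
\begin{itemize}
\item[(I)] $\nu_1=\nu_2=0$, $s\triangleq\infty$ and $p\triangleq\frac32$;
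\item[(D)] $\nu_1,\nu_2>0$, $s\triangleq1$ and \eqref{range} holds. Here we write $m\triangleq\max\{m_1,m_2\}$.
\end{itemize}
Space-time norms are taken over $(-\infty,\bar T]\times\T^3$, where $\bar T\in\mathbb N$ is an arbitrary horizon. We abbreviate
\[
\nrm f_{(1)}\triangleq\nrm f_{L^s_tL^1_x},\qquad\nrm f_{(2)}\triangleq\nrm f_{L^{2s}_tL^2_x},
\]
so that $\nrm{fg}_{(1)}\leq\nrm f_{(2)}\nrm g_{(2)}$. The $C^n$ norms include time derivatives. We put $\mathcal F_t\triangleq\mathcal F_0$ for $t<0$.

\begin{hypothesis}\label{H}
The pair of vector fields $Z$ and the pair of positive scalars $\Gamma$ are progressively measurable processes on $\R$, with $Z=0$ and $\Gamma=(1,1)$ for $t<0$. There is a deterministic $\alpha\in(0,1)$ such that, almost surely, $\Gamma$ is locally $\alpha$-H\"older and, for every $\bar T$,
\[
\nrm Z_{(2)}+\sup_{0\neq y\in[0,\infty)\times\R^3}|y|^{-\alpha}\nrm{Z(\cdot-y)-Z}_{(2)}<\infty .
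\]
\end{hypothesis}

\begin{proposition}\label{P1}
Assume (I) or (D), and Hypothesis \ref{H}. There is a deterministic $\zeta\in(0,\alpha)$ with the following property. Let $T>0$, and let $V_0$ be a smooth deterministic solenoidal pair on $\R\times\T^3$ that vanishes for $t\leq-T$. Then there is an adapted solenoidal process $V$ that almost surely solves \eqref{path} in distributions and satisfies
\begin{equation}\label{pin}
V(t)=V_0(t)\qquad\text{for all }t\in T\Z .
\end{equation}
Its paths lie in $C(\R;H^\zeta)$ in regime (I), and in $C(\R;L^p)\cap L^2_{\rm loc}(\R;H^\zeta)$ in regime (D).
\end{proposition}

We first deduce the theorem. The field $\be(x)\triangleq(\sin2\pi x_3,\cos2\pi x_3,0)$ satisfies $|\be|=1$ and $\curl\be=2\pi\be$. At the pair $(\be,\be)$ we therefore have $\mathcal E=\mathcal H_u=1$ and $\mathcal H_b=\frac1{2\pi}$.

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\Gamma=(1,1)$ and $Z=(G_1B_1,G_2B_2)$ for $t\geq0$. By (A3), $Z\in C^{1/3}_{\rm loc}(\R;H^{1-\delta})$, so Hypothesis \ref{H} holds with $\alpha=\min\{\frac13,1-\delta\}$. Given $M>0$, apply Proposition \ref{P1} to any admissible $V_0$ with
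\begin{equation}\label{V0}
V_0(0)=U^{\rm in},\qquad V_0(T)=M(\be,\be).
\end{equation}
Then $U\triangleq V+Z\in C([0,\infty);H^\zeta)$ is a solution, $U(0)=U^{\rm in}$, and $U(T)=M(\be,\be)+Z(T)$.

Let $\ft_1\triangleq\inf\{t\geq0:\nrm{Z(t)}_{L^2}\geq L_1\}$, with $L_1>0$ so large that $\mathbf P(\ft_1\geq T)>\kappa$. This choice does not involve $M$. The three functionals are bounded quadratic forms on $L^2$. On $\{\ft_1\geq T\}$ each of them is therefore at least $\frac{M^2}{2\pi}-C(ML_1+L_1^2)$ at time $T$, and \eqref{grow1} holds once $M$ is large. Fix such an $M$ and set
\begin{equation}\label{tt}
\ft\triangleq T\wedge\ft_1\wedge\inf\{t\geq0:\nrm{U(t)}_{H^\zeta}\geq L_2\},\qquad L_2>\nrm{U^{\rm in}}_{H^\zeta}.
\end{equation}
By continuity of the paths, $\ft>0$ a.s., and \eqref{stop} holds for large $L_2$.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}
The oscillations are supplied by the following deterministic statement, proved in Section \ref{S32}. It does not involve the field that is being perturbed.

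\begin{proposition}\label{P2}
Assume (I) or (D). Let $\sigma\in\mathbb N$, and let $a^\pm_{ij}$, $1\leq i,j\leq3$, be smooth real functions on $\R\times\T^3$ that vanish for $t\leq-1$. Put $R_{ij}\triangleq a^+_{ij}a^-_{ij}$. There are a smooth solenoidal pair $W$ and a smooth matrix field $\Xi$, both vanishing for $t\leq-1$, such that
\[
(\partial_t+\Lambda)W=\cD\Xi,\qquad W(t)=0\quad\text{for }t\in\Z .
\]
Their values at time $t$ are explicit continuous functions of $a^\pm_{ij}(t)$ and $\partial_ta^\pm_{ij}(t)$. For every $\bar T$, with $A\triangleq1+\max\nrm{a^\pm_{ij}}_{C^6}$,
\begin{align}
\nrm W_{(2)}&\lesssim\max\nrm{a^\pm_{ij}}_{(2)}+A^2\sigma^{-1},\label{Pa}\\
\nrm W_{C_tL^p_x}+\nrm{\Xi+Q(W)-R}_{(1)}&\lesssim A^4\sigma^{-1/2},\label{Pb}\\
\nrm W_{C^1}+\nrm{\cR W}_{C^1}+\nrm\Xi_{C^1}&\lesssim A^2\sigma^{C_0}.\label{Pc}
\end{align}
The implicit constants do not depend on $\sigma$ or $a^\pm_{ij}$. The exponent $C_0$ depends only on $p,m_1,m_2$.
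\end{proposition}

Passing to $TV(Tt)$, $TZ(Tt)$, $\Gamma(Tt)$ and $T\nu_k$, we may assume that $T=1$. We discard the null set in Hypothesis \ref{H}. In the rest of this subsection, implicit constants may depend on $\omega$ and $\bar T$, but never on $q$. All exponents are deterministic and independent of $\bar T$.

\subsubsection{The iteration}
We construct smooth adapted $(V_q,\Sigma_q)$, vanishing for $t\leq-1$, with $V_q$ solenoidal and
\begin{equation}\label{lin}
(\partial_t+\Lambda)V_q=\cD\Sigma_q .
\end{equation}
We start from $V_0$ and $\Sigma_0\triangleq\cR(\partial_t+\Lambda)V_0$. Define
\[
U_q\triangleq\Gamma V_q+Z,\qquad S_q\triangleq\Gamma\Sigma_q+Q(U_q),\qquad K_q\triangleq1+\nrm{V_q}_{C^1}+\nrm{\Sigma_q}_{C^1}.
\]
If the defect $S_q$ vanishes, then \eqref{lin} is \eqref{path}. Let
\[
\ell_q\triangleq2^{-\beta^q},\qquad C_1\triangleq18+80C_0,\qquad\beta\text{ an integer larger than }2+32C_1/\alpha .
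\]
Fix $0\leq\eta\in C_c^\infty((0,1)^4)$ of integral one, and put $\eta_\ell\triangleq\ell^{-4}\eta(\cdot/\ell)$. Space-time convolution with $\eta_\ell$ uses only past times.

To describe one step, we drop the index $q$ from $\ell,K,U,S$. Factor $-S_{ij}=c^+_{ij}c^-_{ij}$ and mollify:
\[
c^+_{ij}\triangleq|S_{ij}|^{1/2},\qquad c^-_{ij}\triangleq-\sgn(S_{ij})|S_{ij}|^{1/2},\qquad a^\pm_{ij}\triangleq\eta_\ell*c^\pm_{ij},\qquad\Theta\triangleq\eta_\ell*\Gamma^{-1}.
\]
Let $(W,\Xi)$ be given by Proposition \ref{P2} with $\sigma=\ell^{-80}$, and set
\[
V_{q+1}\triangleq V_q+\Theta W,\qquad\Sigma_{q+1}\triangleq\Sigma_q+\Theta\Xi+\Theta'\cR W .
\]
Here $\Theta$ depends only on time, and $\Theta'$ is its derivative. The new pair satisfies \eqref{lin}, is adapted, and vanishes for $t\leq-1$. Moreover, $V_{q+1}=V_q$ at integer times. Note that the construction does not refer to $\bar T$.

\subsubsection{Estimates for one step}
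For $y\in[0,1]^4$, Hypothesis \ref{H} and H\"older's inequality give
\begin{gather*}
\nrm U_{(2)}\lesssim K,\qquad\nrm{U(\cdot-y)-U}_{(2)}\lesssim K|y|^\alpha,\\
\nrm S_{(1)}\lesssim K^2,\qquad\nrm{S(\cdot-y)-S}_{(1)}\lesssim K^2|y|^\alpha .
\end{gather*}
The functions $z\mapsto|z|^{1/2}$ and $z\mapsto\sgn(z)|z|^{1/2}$ are $\frac12$-H\"older. By the inequalities of Minkowski and Cauchy-Schwarz,
\[
\nrm{a^\pm_{ij}}_{(2)}\leq\nrm{c^\pm_{ij}}_{(2)}\leq\nrm S_{(1)}^{1/2},\qquad\nrm{a^\pm_{ij}-c^\pm_{ij}}_{(2)}\lesssim K\ell^{\alpha/2},\qquad A\lesssim K\ell^{-8}.
\]
Thus $A^4\sigma^{-1/2}\lesssim K^4\ell^8$, and \eqref{Pa}--\eqref{Pb} yield
\begin{equation}\label{Wsize}
\nrm W_{(2)}\lesssim\nrm S_{(1)}^{1/2}+K^4\ell^8\lesssim K^4,\qquad\nrm W_{C_tL^p_x}\lesssim K^4\ell^8,\qquad\nrm\Xi_{(1)}\lesssim K^8 .
\end{equation}
Put $J\triangleq\Gamma\Theta$. Then $|J-1|\lesssim\ell^\alpha$ and $|\Theta|+\ell|\Theta'|+\ell^2|\Theta''|\lesssim1$. Since $U_{q+1}=U+JW$,
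\begin{align*}
S_{q+1}={}&[S+R]+[\Xi+Q(W)-R]+[(J-1)\Xi+Q(JW)-Q(W)]\\
&+[\Gamma\Theta'\cR W]+[U^+\otimes(JW)^-+(JW)^+\otimes U^-].
\end{align*}
In the norm $\nrm\cdot_{(1)}$, the first four brackets are bounded by constant multiples of $K^2\ell^{\alpha/2}$, $K^4\ell^8$, $K^8\ell^\alpha$ and $K^4\ell^7$, respectively. The last is bounded by a multiple of
\[
\nrm{U-\eta_\ell*U}_{(2)}\nrm W_{(2)}+\nrm{\eta_\ell*U}_{L^\infty}\nrm W_{C_tL^p_x}\lesssim K\ell^\alpha\cdot K^4+K\ell^{-2}\cdot K^4\ell^8 .
\]
Also, \eqref{Pc} gives $K_{q+1}\lesssim K+\ell^{-2}A^2\sigma^{C_0}$. We have proved that
\begin{equation}\label{rec}
\nrm{S_{q+1}}_{(1)}\lesssim K_q^8\ell_q^{\alpha/2},\qquad K_{q+1}\lesssim K_q^2\ell_q^{-C_1}.
\end{equation}
No smallness of $S_q$ was assumed.

\subsubsection{Convergence}
Let $x_q\triangleq\beta^{-q}\log_2K_q$. The second bound in \eqref{rec} says that
\[
x_{q+1}\leq\frac{2x_q+C_1}{\beta}+O(\beta^{-q}).
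\]
Whatever the value of $x_0$ and of the random constant, it follows that
\[
\limsup_{q\to\infty}x_q\leq\frac{C_1}{\beta-2}<\frac\alpha{32}.
\]
Hence $K_q\lesssim\ell_q^{-\alpha/32}$, and the first bound in \eqref{rec} becomes $\nrm{S_{q+1}}_{(1)}\lesssim\ell_q^{\alpha/4}$. Using \eqref{Wsize} and $\ell_{q+1}=\ell_q^\beta$, we obtain
\[
\nrm{V_{q+1}-V_q}_{C_tL^p_x}\lesssim\ell_q,\qquad\nrm{V_{q+1}-V_q}_{(2)}\lesssim\ell_q^{\alpha/(8\beta)},\qquad\nrm{V_{q+1}-V_q}_{C^1}\lesssim\ell_q^{-\beta}.
\]
Let $\zeta\triangleq\alpha/(16\beta^2)$, so that $(1-\zeta)\frac{\alpha}{8\beta}>\zeta\beta$. Interpolating the last two bounds shows that the increments are summable in $L^{2s}_tH^\zeta_x$.

Therefore, for every $\bar T$, the sequence $V_q$ converges in $C_tL^p_x\cap L^{2s}_tH^\zeta_x$. Its limit $V$ is adapted, has the stated regularity, and satisfies \eqref{pin}. Finally,
\[
\Sigma_q=\Gamma^{-1}(S_q-Q(U_q))\longrightarrow-\Gamma^{-1}Q(\Gamma V+Z)\quad\text{in }L^1_{t,x},
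\]
so \eqref{lin} passes to the limit and gives \eqref{path}. \qed

\subsection{Proof of Proposition \ref{P2}}\label{S32}

\subsubsection{Profiles and parameters}
Fix $\Phi\in C_c^\infty((0,1))$ such that $\varphi\triangleq\Phi'$ satisfies $\int\varphi^2=1$. For $M\geq1$, let $\Phi_M$ and $\varphi_M$ be the $1$-periodic functions equal to $M^{1/2}\Phi(My)$ and $M^{1/2}\varphi(My)$ on $[0,1]$. Then $\Phi_M'=M\varphi_M$ and $\int_0^1\varphi_M^2=1$. The $d$-th derivatives of $\Phi_M$ and $\varphi_M$ have $L^\rho(0,1)$ norms $O(M^{d+1/2-1/\rho})$. The function $\Pi_M(y)\triangleq\int_0^y(\varphi_M^2-1)$ is $1$-periodic, and $|\Pi_M|\leq1$.

In regime (I) let $\vartheta\triangleq1$. In regime (D) choose $\vartheta\in(2m-1,2/p)$, which is possible by \eqref{range}. In both regimes $1\leq\vartheta<2/p<2$. Define
\[
L\triangleq\sigma^N,\qquad\tau\triangleq9L^{2\vartheta-2},\qquad\lambda\triangleq\sigma^3L,\qquad H\triangleq\sigma L\tau^{1/2}=3\sigma L^\vartheta,\qquad\mu\triangleq\sigma H .
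\]
Here $\lambda$ is the top spatial frequency, $H$ is the height of a block, and $\mu$ is its speed. We have $\tau\lesssim H$. Fix $N$, depending only on $p,m_1,m_2$, so large that
\begin{equation}\label{par}
H(\sigma L)^{-2/p}\lesssim\sigma^{-1}\qquad\text{and, in regime (D),}\qquad\lambda^{2m-1}H^{-1}\lesssim\sigma^{-1}.
\end{equation}
Define $r>1$ by $(N+1)(2-\frac2r)=\frac12$, so that $(\sigma L)^{2-2/r}=\sigma^{1/2}$.

\subsubsection{The block for one entry}
Assign the numbers $0,\frac19,\dots,\frac89$ bijectively to the nine pairs $(i,j)$, and call them $t_{ij}$. Fix $(i,j)$, choose an index $n\notin\{i,j\}$, and write $a^\pm\triangleq a^\pm_{ij}$. Let $e_1,e_2,e_3$ be the standard basis, and put $E\triangleq a^+a^-\,e_i\otimes e_j$. For any scalar function $\theta$,
\begin{equation}\label{non}
\cD(\theta\,e_i\otimes e_j)^+=\mathbb P(\partial_j\theta\,e_i),\qquad\cD(\theta\,e_i\otimes e_j)^-=\mathbb P(\partial_i\theta\,e_j).
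\end{equation}
The derivative $\partial_n$ does not appear, so we place the fastest oscillation in $x_n$. Define three profiles and three primitives:
\begin{align*}
g&\triangleq\varphi_\tau(\sigma t-t_{ij}),&\psi&\triangleq\varphi_L(\sigma(x_i-\mu t)),&\phi&\triangleq\varphi_{\sigma^2L}(\sigma x_n),\\
h&\triangleq\int_0^t(g^2-1),&\Psi&\triangleq\sigma^{-1}\Pi_L(\sigma(x_i-\mu t)),&\tilde\phi&\triangleq\lambda^{-1}\Phi_{\sigma^2L}(\sigma x_n).
\end{align*}
They satisfy
\[
\partial_n\tilde\phi=\phi,\qquad\partial_i\Psi=-\mu^{-1}\partial_t\Psi=\psi^2-1,\qquad|h|,|\Psi|\leq\sigma^{-1}.
\]
The function $g$ is supported in $I\triangleq\{t:\sigma t-t_{ij}\in(0,\tau^{-1})+\Z\}$. These nine sets are disjoint because $\tau\geq9$. Both $g$ and $h$ vanish at integer times.

The principal part $P$ and its solenoidal version $w$ are given, with $f^\pm\triangleq a^\pm g\psi\tilde\phi$, by
\begin{align*}
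P^+&\triangleq a^+g\psi\phi\,e_i,&w^+&\triangleq\partial_nf^+e_i-\partial_if^+e_n,\\
P^-&\triangleq a^-g\psi\phi\,e_j,&w^-&\triangleq\partial_nf^-e_j-\partial_jf^-e_n .
\end{align*}
Thus $Q(P)=g^2\psi^2\phi^2E$. With $\chi\triangleq h-\mu^{-1}g^2\phi^2\Psi$ and $F\triangleq g^2(\phi^2-1)E$, set
\[
W\triangleq w-\cD(\chi E),\qquad\Xi\triangleq\cR(\partial_tw+\Lambda W)-\partial_t(\chi E)-F+\cR\cD F .
\]
Then $W$ is solenoidal and vanishes at integer times, and $\cD\Xi=(\partial_t+\Lambda)W$. Differentiating $\chi$ gives
\[
\partial_t\chi=g^2\psi^2\phi^2-1-g^2(\phi^2-1)-\mu^{-1}(g^2)'\phi^2\Psi .
\]
Consequently,
\begin{equation}\label{err}
\Xi+Q(P)-E=\cR\partial_tw+\cR\Lambda W+\cR\cD F+\mu^{-1}(g^2)'\phi^2\Psi E-\chi\partial_tE .
\end{equation}

\subsubsection{Size of the block}
For $1<\rho<\infty$ put $Y_\rho(t)\triangleq H(\sigma L)^{-2/\rho}1_I(t)$, so that $\nrm{g\psi\phi}_{L^\rho_x}\lesssim Y_\rho$. On $[-1,\bar T]$ we have $\nrm{1_I}_{L^s}\lesssim\tau^{-1}$. This also holds in regime (I), where $\tau=9$. Using $H^2=(\sigma L)^2\tau$, \eqref{par} and the choice of $r$, we find
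\begin{equation}\label{Y}
\nrm{Y_2}_{L^{2s}}\lesssim1,\qquad\nrm{Y_p}_{L^\infty}\lesssim\sigma^{-1},\qquad\nrm{Y_r}_{L^s}\lesssim\sigma^{1/2}H^{-1}.
\end{equation}
We claim that at each time, for real $d\in[0,2]$,
\begin{equation}\label{size}
\begin{gathered}
\nrm P_{W^{d,\rho}}\lesssim A\lambda^dY_\rho,\qquad\nrm{h\cD E}_{W^{d,\rho}}\lesssim A^2\sigma^{-1},\\
\nrm{W-P+h\cD E}_{W^{d,\rho}}\lesssim A^2\sigma^{-1}\lambda^dY_\rho .
\end{gathered}
\end{equation}
For $d=0$ the first two bounds are immediate. For the third, write
\[
W-P+h\cD E=(w-P)+\mu^{-1}g^2\cD(\phi^2\Psi E).
\]
Each term of $w-P$ is $g\tilde\phi$ times a first derivative of $a^\pm\psi$. Its $L^\rho$ norm is thus $O(A\lambda^{-1}\sigma LY_\rho)=O(A\sigma^{-2}Y_\rho)$. In the other summand, \eqref{non} shows that no derivative falls on $\phi^2$. By (A1), its $L^\rho$ norm is at most a multiple of
\[
A^2\mu^{-1}g^2\nrm{\phi^2(\psi^2+1)}_{L^\rho}\lesssim A^2\mu^{-1}HY_\rho=A^2\sigma^{-1}Y_\rho .
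\]
Each further spatial derivative of a profile costs at most a factor $\lambda$, which gives the case $d=2$. The intermediate cases follow from (A2).

From \eqref{Y} and \eqref{size} we obtain
\begin{equation}\label{close}
\nrm W_{C_tL^p_x}+\nrm{W-P}_{(2)}\lesssim A^2\sigma^{-1}.
\end{equation}
We also have
\begin{equation}\label{cell}
\nrm{P^\pm}_{(2)}\lesssim\nrm{a^\pm}_{(2)}+A\sigma^{-1}.
\end{equation}
Indeed, in regime (D), tile $[-1,\bar T]\times\T^3$ by cubes of side $\sigma^{-1}$. On each cube, $g^2\psi^2\phi^2$ has mean one, and $|a^\pm|$ exceeds its minimum by $O(A\sigma^{-1})$. Summing over the cubes gives \eqref{cell}. In regime (I), $g$ is bounded, and we apply the same argument to spatial cubes at each fixed time.

\subsubsection{The five errors}
We bound each term on the right of \eqref{err} in $\nrm\cdot_{(1)}$.
\begin{enumerate}
\item The operators $\cR\partial_k$ have order zero. A time derivative costs $\mu\sigma L$ on $\psi$ and $\sigma\tau\lesssim\mu$ on $g$. Hence
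\[
\nrm{\cR\partial_tw}_{L^r_x}\lesssim\max_\pm\nrm{\partial_tf^\pm}_{L^r_x}\lesssim A\lambda^{-1}\mu\sigma L\,Y_r=A\sigma^{-1}HY_r ,
\]
and \eqref{Y} gives $\nrm{\cR\partial_tw}_{(1)}\lesssim A\sigma^{-1/2}$.

\item The term $\cR\Lambda W$ occurs only in regime (D), where $\cR\Lambda$ has order $2m-1<2$. By \eqref{size}, \eqref{Y} and \eqref{par},
\[
\nrm{\cR\Lambda W}_{(1)}\lesssim A^2\big(\lambda^{2m-1}\nrm{Y_r}_{L^s}+\sigma^{-1}\big)\lesssim A^2\sigma^{-1/2}.
\]

\item By \eqref{non}, $\cD F=g^2\mathbb P((\phi^2-1)v)$, where $v^+\triangleq\partial_j(a^+a^-)e_i$ and $v^-\triangleq\partial_i(a^+a^-)e_j$. With $X\triangleq\sigma^{-1}\Pi_{\sigma^2L}(\sigma x_n)$ we have
\[
(\phi^2-1)v=\partial_n(Xv)-X\partial_nv,\qquad|X|\leq\sigma^{-1}.
\]
Both $\cR\mathbb P\partial_n$ and $\cR\mathbb P$ are bounded on $L^2$, and $\nrm{g^2}_{L^s}\lesssim1$. Hence $\nrm{\cR\cD F}_{(1)}\lesssim A^2\sigma^{-1}$.

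\item We have $\nrm{(g^2)'}_{L^s}\lesssim\sigma\tau$, $\nrm{\phi^2}_{L^1}=1$ and $|\Psi|\leq\sigma^{-1}$. The fourth term is therefore $O(A^2\tau\mu^{-1})=O(A^2\sigma^{-1})$.

\item Since $\nrm\chi_{(1)}\lesssim\sigma^{-1}$, the fifth term is $O(A^2\sigma^{-1})$.
\end{enumerate}

\subsubsection{Summation}
Now let $W,\Xi,P$ denote the sums of the nine blocks. The matrices $E$ add up to $R$. The principal parts have disjoint time supports, so $Q(P)$ is the sum of their nine values of $Q$. Therefore
\[
\nrm{\Xi+Q(P)-R}_{(1)}\lesssim A^2\sigma^{-1/2}.
\]
By \eqref{close} and \eqref{cell}, $\nrm{Q(W)-Q(P)}_{(1)}\lesssim A^4\sigma^{-1}$. Together with \eqref{close} and \eqref{cell}, these bounds prove \eqref{Pa} and \eqref{Pb}.

Finally, $W$, $\cR W$ and $\Xi$ are at most quadratic in the amplitudes and involve at most three of their derivatives. Each derivative of a profile is bounded by a fixed power of $\sigma$. The embedding $H^2(\T^3)\subset C^0(\T^3)$ then gives \eqref{Pc}. \qed

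\section{Proof of Theorem \ref{T2}}\label{S4}
Take $Z=0$ and $\Gamma_k(t)=e^{B_k(t)-t/2}$ for $t\geq0$. Hypothesis \ref{H} holds with $\alpha=\frac13$. Let $V$ be given by Proposition \ref{P1} in regime (I), with $V_0$ as in \eqref{V0}. When tested against a smooth field, $V$ is adapted and absolutely continuous in time. Since $d\Gamma_k=\Gamma_k\,dB_k$, It\^o's product rule and \eqref{path} show that $U\triangleq\Gamma V$ is a solution with $U(0)=U^{\rm in}$. By \eqref{pin}, $U(T)=M(\Gamma_1(T)\be,\Gamma_2(T)\be)$.

Let $\ft_1\triangleq\inf\{t\geq0:|B_1(t)|+|B_2(t)|\geq L_1\}$, with $L_1>0$ so large that $\mathbf P(\ft_1\geq T)>\kappa$. On $\{\ft_1\geq T\}$ we have $\Gamma_k(T)\geq e^{-L_1-T/2}$, and so
\[
\min\{\mathcal E(T),\mathcal H_b(T),\mathcal H_u(T)\}\geq\frac{M^2}{2\pi}e^{-2L_1-T}.
\]
A large $M$ gives \eqref{grow2}, and we define $\ft$ by \eqref{tt} with $L_2$ large. \qed

\section{Proof of Theorem \ref{T3} and Corollary \ref{C4}}\label{S5}
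Take $\Gamma=(1,1)$. For $t\geq0$ let $Z\triangleq z^{\rm in}+z$, where
\[
z^{\rm in}(t)\triangleq e^{-t\Lambda}U^{\rm in},\qquad z(t)\triangleq\int_0^te^{-(t-t')\Lambda}(G_1dB_1,G_2dB_2)(t').
\]
Extend both by zero to $t<0$. On $[0,\infty)$, the process $Z$ is the adapted weak solution of the linear part of \eqref{mhd} with datum $U^{\rm in}$; see \cite[Chapter 5]{DZ14}.

\begin{proposition}\label{P3}
Put $\varrho\triangleq\frac3p-\frac32\in(0,1)$ and $\alpha\triangleq\min\{\frac15,\frac{1-\varrho}2\}$. Then Hypothesis \ref{H} holds in regime (D), and a.s.\ $Z\in C([0,\infty);L^p)\cap L^2_{\rm loc}([0,\infty);H^\alpha)$.
\end{proposition}

\begin{proof}
We treat one component. For $\xi\in\Z^3\setminus\{0\}$ write $d_\xi\triangleq\nu_k|2\pi\xi|^{2m_k}\gtrsim|\xi|^2$.

By (A1), the operators $e^{-t\Lambda}$ are uniformly bounded on $L^p$. Density of trigonometric polynomials gives $z^{\rm in}\in C([0,\infty);L^p)$. The mean of $z^{\rm in}$ is a constant times $1_{t\geq0}$, which satisfies the translation estimate with exponent $\frac12$. For $\xi\neq0$, the space-time Fourier transform of $z^{\rm in}$ is $\widehat{U^{\rm in}}(\xi)/(\mathrm i\xi_0+d_\xi)$, and
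\[
\int_\R\frac{(|\xi_0|+|\xi|)^{2\alpha}}{\xi_0^2+d_\xi^2}\,d\xi_0\lesssim d_\xi^{2\alpha-1}\lesssim|\xi|^{-2\varrho}.
\]
Since $L^p\subset H^{-\varrho}$, the mean-zero part of $z^{\rm in}$ lies in $H^\alpha(\R\times\T^3)$. This gives both the translation estimate and the $L^2_tH^\alpha_x$ bound.

Next, let $\mathsf q_\xi$ be the variance of the $\xi$-th Fourier coefficient of $G_kB_k(1)$, so that $\sum_\xi\mathsf q_\xi=\Tr(G_kG_k^*)<\infty$. For $t\geq0$ and $\epsilon>0$, It\^o's isometry gives
\[
\mathbb E|\hat z(t+\epsilon,\xi)-\hat z(t,\xi)|^2\leq\mathsf q_\xi\frac{(1-e^{-\epsilon d_\xi})^2+1-e^{-2\epsilon d_\xi}}{2d_\xi}\lesssim\mathsf q_\xi\min\{\epsilon,d_\xi^{-1}\}\lesssim\mathsf q_\xi\frac{\epsilon^{1/2}}{|\xi|}.
\]
Thus $\mathbb E\nrm{z(t+\epsilon)-z(t)}_{H^{1/2}}^2\lesssim\epsilon^{1/2}$. By (A3) and $z(0)=0$, we get $z\in C^{1/5}_{\rm loc}(\R;H^{1/2})$ a.s., which implies the remaining claims.
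\end{proof}

For $M\in\R$, apply Proposition \ref{P1} with $T=1$ and any admissible $V_0$ such that $V_0(0)=0$ and $V_0(1)=M(\be,\be)$. Then $U^M\triangleq V+Z$ is a solution in the class required by Theorem \ref{T3}, with $\zeta$ independent of $M$. By \eqref{pin},
\[
U^M(0)=U^{\rm in},\qquad U^M(1)=Z(1)+M(\be,\be).
\]
Different values of $M$ give solutions that differ almost surely. This proves Theorem \ref{T3}.

For Corollary \ref{C4}, realize the given initial law independently of the noise on a product space. The laws of $\int_{\T^3}u^M(1)\cdot\be\,dx$ are the translates by $M$ of a single probability measure on $\R$. No probability measure on $\R$ is invariant under a nonzero translation, so the solutions $U^M$ have pairwise distinct laws. \qed

\appendix
\section{Preliminaries}\label{SA}
Here $1<\rho<\infty$, and $W^{d,\rho}(\T^3)$ is the Bessel potential space. Besides Sobolev embeddings and basic It\^o calculus, we use the following facts.
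\begin{itemize}
\item[(A1)] (Mikhlin's theorem and transference \cite{G14}.) Let $d\geq0$, and suppose that a symbol $\mathfrak m$ satisfies $|\nabla^k\mathfrak m(\xi)|\leq C_k|\xi|^{d-k}$ for $|\xi|\geq\frac12$ and all $k\geq0$. Then the Fourier multiplier $\mathfrak m$ maps mean-zero functions in $W^{d,\rho}$ boundedly into $L^\rho$, with a norm controlled by $\rho$, $d$ and finitely many $C_k$.
\item[(A2)] (Interpolation \cite{BL76}.) If $0\leq d\leq d'$ and $d'>0$, then $\nrm f_{W^{d,\rho}}\lesssim\nrm f_{L^\rho}^{1-d/d'}\nrm f_{W^{d',\rho}}^{d/d'}$.
\item[(A3)] (Kolmogorov's criterion \cite{DZ14}.) Let $z$ be a centered Gaussian process in a separable Hilbert space, with $\mathbb E\nrm{z(t)-z(t')}^2\lesssim|t-t'|^{2\theta}$. Then $z$ has a version that is locally H\"older of every order less than $\theta$.
\end{itemize}

\end{document}
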